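\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\spn}{span}

\title{Block projections of Bergman fans are shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markwig and Yu proved that the space of $n$ tropically collinear points in $\TP^{d-1}$ is shellable, and they computed its homology. Up to translation, this space is the image of the Bergman fan of a graphic matroid in a product of tropical projective spaces. We show that for every loopless matroid, realizable or not, and every partition of its ground set, the corresponding image has a shellable triangulation. We express its homology through the M\"obius function of the matroid. In particular, the space of $n$ points on a tropical hyperplane is shellable. Together with results of Shitov and Zwick, this decides shellability for the space of $d\times n$ matrices of tropical rank at most $r$, except when $r=3$ and $\min(d,n)\in\{5,6\}$.
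\end{abstract}

\maketitle

\section{Introduction}

We use the minimum as tropical addition and write $\TP^{d-1}=\RR^d/\RR(1,\dots,1)$. A real square matrix is \emph{tropically singular} if at least two permutations attain the minimum in its tropical determinant. Let $T^r_{d,n}\subset\RR^{d\times n}$ be the set of matrices of \emph{tropical rank} at most $r$, that is, those whose square submatrices of size $r+1$ are all tropically singular. It is the support of a fan and is invariant under adding constants to rows and columns. Its \emph{link} is obtained by dividing out these translations and intersecting with the unit sphere.

The matrices in $T^2_{d,n}$ are the configurations of $n$ points on a tropical line in $\TP^{d-1}$. Develin \cite{Dev} showed that the link of $T^2_{3,n}$ is shellable and conjectured the same for all $d$. Markwig and Yu \cite{MY} triangulated the link of $T^2_{d,n}$ by bicolored trees, shelled it by adapting an order of Trappmann and Ziegler \cite{TZ}, and counted the spheres in its homotopy type. Here we show that the shellability and the count are instances of a theorem about all matroids.

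Let $M$ be a loopless matroid on a nonempty finite set $E$. Its \emph{Bergman fan} is
\[
B(M)=\{u\in\RR^E : \{i:u_i\ge t\}\text{ is a flat for every }t\in\RR\}.
\]
Let $\Pi$ be a partition of $E$, and let $\Lambda_\Pi\subset\RR^E$ be the space of vectors that are constant on each block. The \emph{block projection} $X(M,\Pi)$ is the image of $B(M)$ under
\[
\pi:\RR^E\longrightarrow\RR^E/\Lambda_\Pi=\prod_{b\in\Pi}\TP^{|b|-1}.
\]
Examples include the spaces of points on a tropical line and on a tropical hyperplane, and the difference $B(M_1)-B(M_2)$ of any two Bergman fans in $\RR^E$.

The map $\pi$ contracts some cones and makes others overlap, so a shelling of $B(M)$ does not descend to the image. In Section 2 we instead intersect the image with a generic box and record which faces of the box it meets. In Section 3 we shell the resulting simplicial complex and transfer the shelling to $X(M,\Pi)$ along maps whose fibers are intervals. Section 4 treats the homology. Shellable complexes are always understood to be pure. Our main results are the following.

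\begin{theorem}\label{thm-main}
Let $X=X(M,\Pi)$, and let $L$ be a linear subspace with $X+L=X$. Every fan with support $X/L$ has a simplicial refinement whose link is vertex decomposable, and hence shellable. The link is homotopy equivalent to a wedge of spheres of dimension $\dim X-\dim L-1$. The number of spheres is
\[
\Bigl|\sum_{\emptyset=F_0\subsetneq\dots\subsetneq F_m=E}(-1)^m\,\mu(F_0,F_1)\cdots\mu(F_{m-1},F_m)\Bigr|,
\]
where $\mu$ is the M\"obius function of the lattice of all flats of $M$, and the sum runs over the chains of flats that are unions of blocks.
\end{theorem}

\begin{theorem}\label{thm-matrices}
Let $2\le r<d\le n$.
\begin{enumerate}
\item The link of $T^{d-1}_{d,n}$, the space of $n$ points on a tropical hyperplane in $\TP^{d-1}$, has a shellable triangulation. It is homotopy equivalent to a wedge of
\[
\sum_{s=2}^d(-1)^{d-s}\binom ds(s-1)^n
\]
spheres of dimension $n(d-2)-1$.
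\item Suppose that $(r,d)$ is neither $(3,5)$ nor $(3,6)$. Then the link of $T^r_{d,n}$ has a shellable triangulation if and only if $r=2$ or $r=d-1$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm-main} combines Theorems \ref{thm-shell} and \ref{thm-hom}, and Theorem \ref{thm-matrices} combines their corollaries. We do not settle the two excluded families. Our triangulations are also much finer than the explicit one that \cite{MY} gives for $r=2$.

Shellability is known for Bergman fans themselves \cite{AK,Bj}, which are the case of a single block, and recently for all their nested set structures \cite{BDNPP,CFL}. It is also known for tropical hypersurfaces (see \cite{BJW}) and for symmetric matrices of rank two \cite{CLY}. Hacking \cite{Hac} gave a criterion for the link of a tropical variety to have only top rational homology, and this vanishing can fail in general \cite{HSWW}. For realizable $M$, the fan $X(M,\Pi)$ is the tropicalization of one of the varieties studied by Li \cite{Li}. The varieties behind $B(M_1)-B(M_2)$ appear in work of Berget and Fink \cite{BF}. The last step of our proof uses theorems of Adiprasito and Benedetti \cite{AB} and of Magnard, Skotnica and Tancer \cite{MST}.

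\section{The space $X(M,\Pi)$ and its boxes}

\subsection{Matrices of small rank and small corank}

For $r=2$ and $r=d-1$, the set $T^r_{d,n}$ is the tropicalization of the variety of complex matrices of rank at most $r$ \cite{DSS}.

\begin{proposition}\label{prop-examples}
Let $3\le d\le n$.
\begin{enumerate}
\item Let $M$ be the graphic matroid of $K_{d,n-1}$, with edges indexed by the entries outside the first column, and let the blocks of $\Pi$ be the columns. The matrices in $T^2_{d,n}$ with first column zero form the set $B(M)+\Lambda_\Pi$.
\item Let $M$ be the direct sum of $n$ uniform matroids $U_{d-1,d}$, one on each column, and let the blocks of $\Pi$ be the rows. Then $T^{d-1}_{d,n}=B(M)+\Lambda_\Pi$.
\end{enumerate}
In both cases the link of $T^r_{d,n}$ is the link of a fan $X(M,\Pi)/L$.
\end{proposition}

\begin{proof}
A general complex matrix of rank two whose first column is $(1,\dots,1)$ has remaining entries $\lambda_j(z_i-y_j)$. The linear forms $z_i-y_j$ realize the graphic matroid of $K_{d,n-1}$. A general matrix of rank $d-1$ is obtained by scaling the rows of a matrix with zero column sums. Both claims follow because tropicalization commutes with monomial maps and sends a linear space to its Bergman fan \cite[Chapters 3 and 4]{MS}.
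\end{proof}

Replacing $U_{d-1,d}$ in (2) by a loopless matroid $M_0$ gives the space of $n$ points on a common translate of $B(M_0)$. Taking $M=M_1\oplus M_2$, with the two copies of each element as a block, gives $B(M_1)-B(M_2)=\{u-u':u\in B(M_1),\,u'\in B(M_2)\}$.

\subsection{The nerve of a box}

Fix $M$ and $\Pi$, and put $X=X(M,\Pi)$. Since flats are closed under intersection, $B(M)$ is closed under coordinatewise minimum. It is also closed under adding constants. Restriction to $K\subseteq E$ maps $B(M)$ into $B(M|K)$.

The \emph{levels} of a vector $u$ are the nonempty sets $\{i:u_i=t\}$. A point $u\in B(M)$ has at most $\rk M$ levels, and we call it \emph{regular} if it has exactly this many. Every point of $B(M)$ near a regular point $u$ is therefore constant on the levels of $u$.

Choose an oriented spanning tree on each block. The differences $u_i-u_j$ along the edges of these trees identify $\RR^E/\Lambda_\Pi$ with $\RR^N$. A \emph{box} is a product $Q=\prod_e[l_e,r_e]\subset\RR^N$, where $l_e=r_e$ is allowed. Its preimage under $\pi$ is defined by $2N$ inequalities
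\[
u_i-u_j\ge w_a,\qquad a=(i,j).
\]
The indices $a$ are called \emph{arcs}, and both ends of an arc lie in one block. An arc is \emph{tight} at $u$ if its inequality is an equality. The box is \emph{generic} if the numbers $w_a$ are linearly independent over $\QQ$. For a set $\tau$ of arcs, let
\[
Y_\tau=\{u\in B(M):\pi(u)\in Q\text{ and every arc of }\tau\text{ is tight at }u\}.
\]
This is a finite union of closed polyhedra, and it is closed under minima and under adding constants.

\begin{definition}
Let $Q$ be a generic box that meets $X$. Its \emph{nerve} is the simplicial complex $\Delta=\{\tau:Y_\tau\ne\emptyset\}$.
\end{definition}

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item The intersection of $X$ with any box is connected or empty.
\item If $Q$ is generic, the arcs tight at $u\in B(M)$ form a forest on the set of levels of $u$. Hence a face of $\Delta$ has at most $\rk K-1$ arcs in any nonempty union of blocks $K$.
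\item If $Q$ is generic, any small change of the differences $u_i-u_j$ along the arcs tight at $u\in B(M)$ is achieved by a point of $B(M)$ near $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,u'\in Y_\emptyset$, the points $\pi(\min(u,u'+c))$ with $c\in\RR$ form a path from $\pi(u')$ to $\pi(u)$ in $X\cap Q$. A cycle or loop of tight arcs would give an integer relation among the $w_a$. Finally, the values of $u$ on its levels can be perturbed independently without leaving $B(M)$, so (2) implies (3).
\end{proof}

\subsection{Least points}

Let $Q$ be a generic box that meets $X$, and fix a \emph{root} $o\in E$. Suppose that a set $T$ of tight arcs forms a spanning tree on the levels of a vector $z$ with $z_o=0$. We root this tree at the level of $o$. An arc $(i,j)\in T$ is \emph{positive} if the level of $j$ is the parent of the level of $i$, and \emph{negative} otherwise. Write $T^-$ for the set of negative arcs. The value of $z$ on a level is the signed sum of the $w_a$ along the path from the root to that level. By genericity, \emph{this value determines the arcs of the path and their signs}.

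For $\tau\in\Delta$, let $F(\tau)$ be the set of coordinates that are bounded below on $\{u\in Y_\tau:u_o=0\}$. Let $z(\tau)\in\RR^{F(\tau)}$ be the vector of their infima. Since $Q$ is bounded, $F(\tau)$ is a union of blocks, and it contains $o$.

\begin{lemma}\label{lem-least}
The vector $z(\tau)$ is a regular point of $B(M|F(\tau))$. The arcs tight at it form a spanning tree $T(\tau)$ on its levels. Moreover, $\tau\cup T(\tau)\in\Delta$ and $T(\tau)^-\subseteq\tau$.
\end{lemma}

\begin{proof}
Write $F,z,T$ for $F(\tau),z(\tau),T(\tau)$. Each finite infimum is attained. Taking the minimum of finitely many points, we find $u\in Y_\tau$ with $u|_F=z$ and with all other coordinates smaller than $\min z$. Thus $z\in B(M|F)$ and $\tau\cup T\in\Delta$. By the definition of $z$, lowering $u$ by a small constant on a nonempty set $S\subseteq F\setminus\{o\}$ must take it out of $Y_\tau$. We use this three times.

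If the forest $T$ were disconnected, we could take for $S$ the union of the levels in a component that avoids $o$. If a negative arc were not in $\tau$, we could take for $S$ the union of the levels beyond that arc.

Finally, consider a level $\{z=t\}$. Let $s$ be $o$ if this is the root level, and otherwise let $s$ be the end in this level of the arc to its parent. Let $H$ be the flat spanned by $\{z>t\}$ and $s$. Suppose that $H\ne\{z\ge t\}$. Let $S$ consist of $\{z\ge t\}\setminus H$ and all branches of $T$ attached at elements of this set. Lowering $u$ on $S$ creates only one new upper level set, namely the flat $H$. Every tight arc has both or neither of its ends in $S$, so the new point lies in $Y_\tau$, a contradiction. Hence each level raises the rank by exactly one, and $z$ is regular.
\end{proof}

\begin{lemma}\label{lem-rigid}
Let $K\ni o$ be a union of blocks, and let $z\in B(M|K)$ be regular with $z_o=0$. Let $T$ be a spanning tree of tight arcs on its levels. Suppose that $u\in B(M|K)$ has $u_o=0$ and satisfies the inequalities of $T$. If $T^-$ is tight at $u$, then $u\ge z$. If all of $T$ is tight at $u$, then $u=z$.
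\end{lemma}

\begin{proof}
Let $c=\max_i(z_i-u_i)$, and let $S$ be the set where this maximum is attained. For small $\varepsilon>0$, the point $z'=\min(z,u+c-\varepsilon)$ of $B(M|K)$ is obtained by lowering $z$ by $\varepsilon$ on $S$. As $z$ is regular, $S$ is a union of levels. The point $z'$ satisfies the inequalities of $T$, with equality wherever $u$ does.

If $T^-$ is tight at $u$, it follows that $S$ contains the parent of each of its levels other than the root. So $o\in S$ and $c=0$. If all of $T$ is tight, then $S$ also contains the children of its levels, and $S=K$.
\end{proof}

The next proof uses the standard uncrossing argument for Dilworth truncations.

\begin{proposition}\label{prop-pure}
Every facet of $\Delta$ has $\dim X$ elements, and $X$ is pure-dimensional.
\end{proposition}

\begin{proof}
Let $\sigma$ be a facet. Call a nonempty union of blocks $K$ \emph{full} if $\sigma$ has $\rk K-1$ arcs in $K$. For every choice of root, Lemma \ref{lem-least} gives $T(\sigma)\subseteq\sigma$, so $F(\sigma)$ is full. Thus the full sets cover $E$. If two full sets $K,K'$ meet, then by Lemma \ref{lem-basic}(2) the number of arcs of $\sigma$ in their union is at least
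\[
\rk K+\rk K'-\rk(K\cap K')-1\ge\rk(K\cup K')-1,
\]
so the union is full. The maximal full sets $K$ therefore partition $E$. Since $X$ lies in the product of the images of the fans $B(M|K)$, we get $\dim X\le\sum_K(\rk K-1)=|\sigma|$.

By Lemma \ref{lem-basic}(3), $X$ has local dimension at least $|\sigma|$ at some point of $Q$. This proves $|\sigma|=\dim X$. It also proves purity, because $Q$ can be an arbitrarily small box around any point of $X$.
\end{proof}

\section{Shelling of $X(M,\Pi)$}

\subsection{Shelling the nerve}

We use the description of shellings by intervals. A \emph{shelling} of a family of faces of $\Delta$ is an ordered partition of the family into intervals $[R,\sigma]$, with each $\sigma$ a facet, such that the interval of $\tau$ comes no later than that of $\tau'$ whenever $\tau\subseteq\tau'$. For the family $\Delta_\rho$ of all faces containing $\rho$, this is the same as a shelling of $\lk\rho$ in the usual sense.

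If $F(\tau)=E$ for all $\tau$, one can order the faces by their least points $z(\tau)$, much as in a line shelling of a polytope \cite{BM}. In general some coordinates are unbounded below. We therefore examine $z(\tau)$ in stages and stop as soon as the part we have seen is forced by its own arcs. For this we use the function
\[
\kappa(G,K)=\rk G+\rk K-\rk(G\cup K),
\]
which is weakly increasing in $G$ by submodularity.

\begin{lemma}\label{lem-kappa}
Let $K\subseteq F\subseteq E$, and let $z\in B(M|F)$ be such that $z|_K$ is regular in $B(M|K)$. If $G=\{z\ge t\}$ and $J\subseteq K$, then $\kappa(G,J)=\kappa(G\cap K,J)$.
\end{lemma}

\begin{proof}
By submodularity, $\kappa(G,J)-\kappa(G\cap K,J)$ is nonnegative and weakly increasing in $J$. So we may take $J=K$. Choose one element from each level of $z|_K$ outside $G$. There are $\rk K-\rk(G\cap K)$ of them, and they are independent in $M/G$ because the upper level sets of $z$ are flats of $M|F$. Hence $\kappa(G,K)\le\rk(G\cap K)=\kappa(G\cap K,K)$.
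\end{proof}

\begin{proposition}\label{prop-nerve}
For every $\rho\in\Delta$, the family $\Delta_\rho$ has a shelling.
\end{proposition}

\begin{proof}
We use downward induction on $|\rho|$. The claim is clear for a facet. Otherwise choose an arc $a\notin\rho$ with $\rho\cup\{a\}\in\Delta$. Let $K_0$ be the block containing $a$, and choose the root $o$ in $K_0$.

\emph{The history of a face.} Let $\tau\in\Delta_\rho$, and put $G_t(\tau)=\{i\in F(\tau):z(\tau)_i\ge t\}$. Given a union of blocks $K_m\subseteq F(\tau)$, define
\[
c_m(t)=\kappa(G_t(\tau),K_m).
\]
As $t$ decreases, $c_m$ rises from $0$ to $\rk K_m$. Each level of $z(\tau)$ raises the rank of $G_t(\tau)$ by one, so it raises $c_m$ by zero or one. The $\rk K_m$ levels that raise $c_m$ are its \emph{jumps}. Every level that meets $K_m$ is a jump, since it does not raise the rank of $G_t(\tau)\cup K_m$.

Let $T_m\subseteq T(\tau)$ be the union of the paths from the root to the jumps. The function $c_m$ determines the values of $z(\tau)$ on its jumps, and therefore it determines $T_m$ and $T_m^-$. Let $K_{m+1}\subseteq F(\tau)$ be the union of $K_m$ and the blocks containing an arc of $T_m$. We stop when $K_{m+1}=K_m$, and we call $(c_0,\dots,c_m)$ the \emph{history} of $\tau$.

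Extend the pointwise order on the finitely many functions that occur to a total order, and order the histories lexicographically. If $\tau\subseteq\tau'$, then $Y_\tau\supseteq Y_{\tau'}$, so $G_t(\tau)\subseteq G_t(\tau')$ for all $t$. At the first stage where their histories differ, the two faces have the same set $K_m$. Hence the history of $\tau$ comes no later than that of $\tau'$. It remains to shell the faces with a given history.

\emph{The faces with a given history.} Fix $\tau$, and let $K=K_m$ and $T=T_m$ belong to its last stage. All arcs of $T$ lie in $K$, so every level on the tree $T$ meets $K$. Thus the levels on $T$, the jumps, and the levels that meet $K$ all coincide, and there are $\rk K$ of them. It follows that $z=z(\tau)|_K$ is regular in $B(M|K)$ and that $T$ is a spanning tree on its levels.

We claim that the faces with the same history as $\tau$ form the family
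\[
\mathcal H=\{\tau' : \rho\cup T^-\subseteq\tau',\ \ \tau'\cup T\in\Delta\}.
\]
If $\tau'$ has this history, then $T\subseteq T(\tau')$ with the same signs, and $\tau'\in\mathcal H$ by Lemma \ref{lem-least}.

Conversely, let $\tau'\in\mathcal H$. By Lemma \ref{lem-rigid}, every $u\in Y_{\tau'}$ with $u_o=0$ has $u|_K\ge z$, with equality if $u$ lies in the nonempty set $Y_{\tau'\cup T}$. So $K\subseteq F(\tau')$ and $z(\tau')|_K=z$. Lemma \ref{lem-kappa} now gives $\kappa(G_t(\tau'),J)=\kappa(G_t(\tau),J)$ for all $t$ and all $J\subseteq K$. Applying this to $K_0,\dots,K_m$ in turn shows that the histories agree.

The face $\rho\cup\{a\}$ has at most $\rk K-1=|T|$ arcs in $K$, and one of them is $a\notin\rho$. Hence $T\not\subseteq\rho$, and $\Delta_{\rho\cup T}$ has a shelling by induction. Put $U=T\setminus(\rho\cup T^-)$. The members of $\mathcal H$ are obtained from those of $\Delta_{\rho\cup T}$ by deleting an arbitrary subset of $U$. Replacing each interval $[R,\sigma]$ by $[R\setminus U,\sigma]$ therefore gives a shelling of $\mathcal H$.
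\end{proof}

\subsection{From the nerve to the fan}

Following \cite{MST}, we call a $k$-dimensional simplicial complex \emph{removal-collapsible}, or RC, if it is $\{\emptyset\}$ or becomes collapsible after some $k$-faces are removed. Shellable complexes are RC. We write $\sd$ for barycentric subdivision and use the following results.

\begin{itemize}
\item[(A)] If $S$ is a linear triangulation of a simplex, then $\sd S$ with one facet removed collapses to its boundary. If $S$ is a simplicial subdivision of a collapsible simplicial complex, then $\sd S$ is collapsible \cite[Section 4]{AB}.
\item[(B)] If $S$ is a pure simplicial complex and the link of every face, including the empty face, is RC, then $\sd^2S$ is vertex decomposable \cite[Theorem 2 and Section 4]{MST}.
\end{itemize}

By (A), if $S$ is a simplicial subdivision of an RC complex, then $\sd S$ is RC.

The join of two RC complexes $S,S'\neq\{\emptyset\}$ is also RC. Indeed, let $S_0,S_0'$ be their collapsible parts, and remove the joins of two removed faces. Each removed face of $S$ now has the collapsible link $S_0'$, so the faces containing it can be collapsed away. What remains is $S_0*S'$, which collapses to a cone.

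The next lemma is a simple case of the principle that collapses lift along maps with collapsible fibers; compare \cite{Co}.

\begin{lemma}\label{lem-pullback}
Let $f:P\to P'$ be a piecewise linear surjection of compact $k$-dimensional polyhedra whose fibers are points or segments. If $P'$ has an RC triangulation, then so does $P$.
\end{lemma}

\begin{proof}
Make $f$ simplicial, using a subdivision of the given triangulation of $P'$. After passing to compatible derived subdivisions, $f$ is still simplicial and its target is RC by (A). The simplices that map onto a simplex $\sigma$ correspond to the cells of the fiber over an interior point of $\sigma$. They therefore form the face poset of a path, which is a single vertex if $\dim\sigma=k$. Remove the simplex over each removed $k$-face.

We now lift each elementary collapse, say of a maximal face $\sigma$ through its free face $\rho$. Collapse the path over $\sigma$ to one simplex $\tilde\sigma$. This simplex has exactly one face $\tilde\rho$ that maps onto $\rho$. Collapse the path over $\rho$ to $\tilde\rho$, and then collapse $\tilde\sigma$ through $\tilde\rho$. At the end only the path over one vertex remains, and it is collapsible.
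\end{proof}

Let $\Sigma$ be a fan with support $X$. For $\theta\in\Sigma$, let $X_\theta$ be the set of vectors $v$ such that $x+\varepsilon v\in X$ for small $\varepsilon>0$, where $x$ is any point in the relative interior of $\theta$.

\begin{proposition}\label{prop-local}
The set $X_\theta/\spn\theta$ is the support of a simplicial fan $\Sigma_\theta$ whose link is RC.
\end{proposition}

\begin{proof}
Put $k=\dim X-\dim\theta-1$. We may assume $k\ge0$. Choose a set $J$ of coordinates of $\RR^N$ that restrict to a coordinate system on $\spn\theta$. Choose $x$ in the relative interior of $\theta$ such that the $x_j$, $j\in J$, are linearly independent over $\QQ$. We regard the slice $Z=\{y\in X:y_J=x_J\}$ as a subset of $\RR^{J^c}$. Near $x$, it is a translate of a copy of $X_\theta/\spn\theta$.

Take a small generic box $Q$ with $l_j=x_j$ for $j\in J$ and $l_e<x_e<r_e$ for $e\notin J$. The arcs of the lower bounds $l_j$, $j\in J$, form a face $\tau$ of the nerve. Its link records which faces of $Q'=\prod_{e\notin J}[l_e,r_e]$ meet $Z$. By Propositions \ref{prop-pure} and \ref{prop-nerve}, $\lk\tau$ is shellable of dimension $k$.

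Let $\phi=(\phi_e)_{e\notin J}$ be the map that contracts $Q'$ to the origin:
\[
\phi_e(t)=\min(t-l_e,0)+\max(t-r_e,0).
\]
For each face of $\lk\tau$, take the orthant spanned by the outer normals of the corresponding facets of $Q'$. Let $O$ be the union of these orthants. We claim that $\phi(Z)$ and $O$ agree in a small cube $C=[-\varepsilon,\varepsilon]^{J^c}$.

A face of $Q'$ that misses $Z$ has positive distance from $Z$, which gives $\phi(Z)\cap C\subseteq O$. For the other inclusion, take a facet $\sigma\supseteq\tau$ of $\Delta$ and a point $u\in Y_\sigma$. Exactly the arcs of $\sigma$ are tight at $u$. By Lemma \ref{lem-basic}(3), we can push the coordinates belonging to $\sigma\setminus\tau$ outward by any small amounts, while $\tau$ stays tight and the remaining coordinates stay strictly between their bounds. This proves the claim.

The set $P=Z\cap\phi^{-1}(\partial C)$ is the intersection of $Z$ with the boundary of a small box around $x$. So it is a $k$-dimensional cross-section of $X_\theta/\spn\theta$. Its image $\phi(P)=O\cap\partial C$ is triangulated by $\sd\lk\tau$, which is RC.

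Factor $P\to\phi(P)$ by applying the maps $\phi_e$ one at a time. All intermediate images have dimension $k$. Under any partial composition, the preimage of a point in $\RR^{J^c}$ is a box. Hence a fiber of the step $\phi_e$ is identified with the set of values of the $e$-th coordinate on the intersection of $X$ with a box. This is a point or a segment by Lemma \ref{lem-basic}(1). Lemma \ref{lem-pullback} now gives an RC triangulation of $P$, and coning it from $x$ gives $\Sigma_\theta$.
\end{proof}

\begin{theorem}[Shelling of $X(M,\Pi)$]\label{thm-shell}
Let $L$ be a linear subspace with $X+L=X$. Every fan $\Sigma$ with support $X/L$ has a simplicial refinement whose link is vertex decomposable.
\end{theorem}

\begin{proof}
Proposition \ref{prop-local}, applied to the preimage of $\Sigma$ in $\RR^N$, gives a fan $\Sigma_\theta$ for each $\theta\in\Sigma$. Choose a finite arrangement of linear hyperplanes in $\RR^N/L$ with intersection $\{0\}$. Take it so large that every cone of $\Sigma$, and the preimage of every cone of every $\Sigma_\theta$, is an intersection of its closed halfspaces. The cones of the arrangement that lie in $X/L$ form a pointed fan $\Sigma'$ refining $\Sigma$.

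Let $\eta\in\Sigma'$, and let $\theta$ be the smallest cone of $\Sigma$ containing it. The link of $\eta$ is the link of the fan cut out on $X_\theta/\spn\eta$ by the hyperplanes through $\eta$. These hyperplanes intersect in $\spn\eta$. So we can choose $p=\dim\theta-\dim\eta$ of their equations that are coordinates on $\spn\theta/\spn\eta$. They give an identification
\[
X_\theta/\spn\eta\;\cong\;\RR^p\times X_\theta/\spn\theta,
\]
under which our fan refines the product of the fan of orthants with $\Sigma_\theta$. Thus $\lk\eta$ is a polytopal subdivision of an RC complex, namely the join of the boundary of a cross-polytope with the link of $\Sigma_\theta$.

In a barycentric subdivision, the link of a chain with largest element $\eta$ is $W*\sd\lk\eta$. Here $W$ is a join of barycentric subdivisions of boundaries of polytopes, so it is shellable. It follows that every link in $\sd\Sigma'$ is a simplicial subdivision of an RC complex. Applying the same formula again, together with (A), we see that every link in $\sd^2\Sigma'$ is RC. This complex is pure by Proposition \ref{prop-pure}. By (B), $\sd^4\Sigma'$ is vertex decomposable.
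\end{proof}

\begin{corollary}
Let $2\le r<d\le n$ and $(r,d)\ne(3,5),(3,6)$. The link of $T^r_{d,n}$ has a shellable triangulation if and only if $r=2$ or $r=d-1$.
\end{corollary}

\begin{proof}
For $r=2$ and $r=d-1$, apply Proposition \ref{prop-examples} and Theorem \ref{thm-shell}.

In the other cases the minors of size $r+1$ are not a tropical basis, by Shitov's theorem \cite{Sh}. Zwick \cite{Zw} showed that $\dim T^r_{d,n}$ then exceeds the dimension $r(d+n-r)$ of the determinantal variety.

Let $A$ have entry $0$ in position $(i,j)$ if $\min(i,r)=\min(j,r)$, and entry $1$ otherwise. It has $r$ distinct rows, so it lies in $T^r_{d,n}$. For $i,j>r$, its submatrix with rows $1,\dots,r,i$ and columns $1,\dots,r,j$ has exactly two optimal permutations. Every matrix of $T^r_{d,n}$ near $A$ therefore satisfies $a_{ij}=a_{ir}+a_{rj}-a_{rr}$. The local dimension at $A$ is at most $dn-(d-r)(n-r)=r(d+n-r)$, so $T^r_{d,n}$ is not pure.
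\end{proof}

\section{Homology of $X(M,\Pi)$}

By Theorem \ref{thm-shell}, the link of $X/L$ is homotopy equivalent to a wedge of spheres of top dimension. Their number is $(-1)^{\dim X}\chi(X)$, where $\chi$ is the Euler characteristic that gives an open $k$-cell the value $(-1)^k$. For semialgebraic sets, $\chi$ is additive and multiplicative, and a map all of whose fibers have $\chi=1$ preserves it. The sets and maps below are semialgebraic in the coordinates $e^{-u_i}$.

Let $\cF$ be the set of flats of $M$ that are unions of blocks. For $F\in\cF$, let $X_F$ be the block projection of $B(M|F)$, with $X_\emptyset$ a point.

\begin{theorem}[Homology of $X(M,\Pi)$]\label{thm-hom}
We have
\begin{equation}\label{eq-rec}
\chi(X)=-\sum_{F\in\cF,\;F\ne E}\chi(X_F)\,\mu(F,E).
\end{equation}
Consequently, the number of spheres is the one given in Theorem \ref{thm-main}.
\end{theorem}

\begin{proof}
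Let $B_F=\{u\in B(M/F):\min u=0\}$. This set has one open cone of dimension $k$ for each chain of $k$ flats strictly between $F$ and $E$. By Hall's formula for the M\"obius function, $\chi(B_F)=-\mu(F,E)$. Consider the map
\[
\bigsqcup_{F\in\cF,\;F\ne E}X_F\times B_F\longrightarrow\RR^E/\Lambda_\Pi,\qquad(x',u)\longmapsto(x',\pi(u)).
\]
Extending $u$ by $\infty$ on $F$ identifies the fiber over $x$ with a subset $P_x$ of $[0,\infty]^E$. We claim that $P_x$ is the closure of
\[
P_x^\circ=\{u\in B(M):\min u=0,\ \pi(u)=x\}.
\]

Suppose that $(x',u)$ maps to $x$, and choose $u'\in B(M|F)$ over $x'$. Then $(u'+t,u)\in P_x^\circ$ for all large $t$, and these points converge to $(\infty,u)$.

Conversely, let a sequence in $P_x^\circ$ converge, and let $F$ be the set of infinite coordinates of its limit. Then $F$ is a union of blocks. It is also an upper level set of all late terms of the sequence, so it is a flat. These terms restrict to points of $B(M|F)$ and of the closed set $B_F$. Hence the limit lies in $P_x$, and the claim is proved.

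In particular, $P_x$ is nonempty exactly when $x\in X$. In that case it is compact and closed under $(u,u')\mapsto\min(u,u'+t)$ for $t\in[0,\infty]$. So it has a least element $u^0$, and $\min(u,u^0+t)$ contracts it to $u^0$. Thus $\chi(P_x)=1$, which proves \eqref{eq-rec}. Iterating \eqref{eq-rec} gives the sum over chains.
\end{proof}

\begin{corollary}
For $3\le d\le n$, the link of $T^{d-1}_{d,n}$ has dimension $n(d-2)-1$, and its top homology is free of rank $\sum_{s=2}^d(-1)^{d-s}\binom ds(s-1)^n$.
\end{corollary}

\begin{proof}
The dimension is $(d-1)(n+1)-(d+n-1)-1$. Take $M$ and $\Pi$ as in Proposition \ref{prop-examples}(2). The flats $F\ne E$ in $\cF$ are the unions of $d-s$ rows with $2\le s\le d$. For such a flat, $M|F$ is free, so $X_F\cong\RR^{(d-s)(n-1)}$. The contraction $M/F$ is a sum of $n$ copies of $U_{s-1,s}$, so $\mu(F,E)=(-1)^{n(s-1)}(s-1)^n$. Substitute these values into \eqref{eq-rec} and use $\dim X=n(d-1)-1$.
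\end{proof}

For $d=3$ this rank is Develin's number $2^n-3$ \cite{Dev}. For $d=4$ it is $3^n-4\cdot2^n+6$. At $n=4$ the latter equals $4!-1$, as it must, since the tropical determinant cuts the sphere into $4!$ open cells.

\end{document}
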